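\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\title{Nearly optimal conditioning of Hadamard products of small rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\emergencystretch=2em
\maketitle

\begin{abstract}
Write $\mu_k(X)$ for the smallest eigenvalue occurring among the
principal submatrices of order $k$ of $X$. If $0\preceq A,B\preceq I$
have order $n$ and $\mu_i(A)\mu_j(B)>0$, then $A\circ B$ has rank at
least $i+j-1$, provided $i+j-1\leq n$. We determine, up to a logarithm
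in the exponent, how large $\mu_i(A)\mu_j(B)$ can be when the rank
exceeds this value by at most $s$. When $i$ and $n-i-j$ are
proportional to $n$, the optimum $\beta$ satisfies
\[
 c\,\frac{n}{s+1}-3\leq\log_2\frac1\beta
 \leq C\,\frac{n\log(s+2)}{s+1}.
\]
Thus exactly extremal pairs are exponentially ill conditioned, whereas
an excess of $\eps n$ permits polynomial conditioning. We also
construct, in deterministic polynomial time, matrices
$0\preceq A\preceq I$ of rank at most $i+\eps n$ with
$\mu_i(A)\geq n^{-o(1)}$. Both constructions replace Vandermonde
matrices by evaluations of modular forms, and their stability comes
from Selberg's spectral gap. Consequences include explicit
erasure-robust frames at nearly the optimal erasure rate and a
polynomially conditioned form of Lagrange coded computing.
\end{abstract}

\section{Introduction}\label{sec:intro}

The Hadamard product $A\circ B$ is the entrywise product of $A$ and
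$B$. It preserves positive semidefiniteness, and it may be nonsingular
although neither factor is; see \cite{HLXY} and its references.
Luo and Yang \cite{LY} recently gave a quantitative form of this fact
in terms of principal submatrices.

All matrices below are complex. We denote rank by $r_X$, the principal
submatrix on a set $S$ by $X[S]$, and the restriction of a vector to
$S$ by $v_S$. Norms without a subscript are Euclidean or spectral
norms. For $X\succeq0$ of order $n$, put
\[
 \mu_k(X)=\min_{|S|=k}\lambda_{\min}(X[S]),\qquad 1\leq k\leq n.
\]
This quantity is nonincreasing in $k$ and cannot decrease on passing to
a principal submatrix. The inequality of \cite[Theorem~1.1]{LY} is
\begin{equation}\label{eq:LY}
 \mu_{i+j-1}(A\circ B)\geq\mu_i(A)\mu_j(B),
 \qquad A,B\succeq0,\quad i+j-1\leq n.
\end{equation}
A positive right-hand side forces $r_{A\circ B}\geq i+j-1$, and
Vandermonde matrices attain this rank.

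Those examples are exponentially ill conditioned, so for them
\eqref{eq:LY} says little numerically. Two questions arise. How large
can its right-hand side be when the product has nearly minimal rank?
And can one exhibit factors of nearly minimal rank for which it is not
negligible? For the first question, define
\[
 \beta(n,i,j,s)=\sup\bigl\{\mu_i(A)\mu_j(B):
 0\preceq A,B\preceq I_n,\ r_{A\circ B}\leq i+j-1+s\bigr\}.
\]

\begin{theorem}[Main inequalities]\label{thm:main}
Let $i,j\geq2$, $i+j-1\leq n$, and $0\leq s\leq n$ be integers. Put
$\nu=\min\{\lfloor i/7\rfloor,\,n-i-j+2\}$. With an absolute
constant $C$,
\begin{equation}\label{eq:main}
 \exp\Bigl(-C\,\frac{n\log(s+2)}{s+1}\Bigr)
 \leq\beta(n,i,j,s)\leq
 2^{-\lfloor(\nu-1)/(s+1)\rfloor}.
\end{equation}
\end{theorem}

If $i$ and $n-i-j$ are at least a fixed fraction of $n$, the two
exponents agree up to the factor $\log(s+2)$. In that range, polynomial
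conditioning requires an excess $s$ of order at least $n/\log n$, and
$s=\eps n$ suffices for every fixed $\eps>0$. The second question has
the following answer.

\begin{theorem}[Explicit factors]\label{thm:explicit}
For every $\eps>0$ there are a constant $C_\eps$ and a deterministic
polynomial-time algorithm which, given a sufficiently large $n$ and
any $i\in\{1,\dots,n\}$, outputs a matrix $0\preceq A\preceq I_n$ with
\begin{equation}\label{eq:explicit}
 r_A\leq i+\eps n,\qquad
 \mu_i(A)\geq(\log n)^{-C_\eps\log\log\log n}.
\end{equation}
\end{theorem}

The rank is optimal up to $\eps n$, because $\mu_i(A)>0$ implies
$r_A\geq i$. By \eqref{eq:LY}, this single matrix satisfies
$\lambda_{\min}(A\circ B)\geq n^{-o(1)}\mu_{n-i+1}(B)$ for every
$B\succeq0$.

For $s=0$, Mirandola and Z\'emor \cite{MZ} showed that extremal pairs
are essentially Reed--Solomon codes, and the ill conditioning of the
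associated Vandermonde matrices is well known \cite{Pan}. The upper
bound in \eqref{eq:main} needs no such classification. It combines
Castelnuovo's pencil argument with the separation principle used for
matrices of low displacement rank \cite{BT}.

Random matrices satisfy \eqref{eq:explicit} with a positive constant
as lower bound; see \cite{FM,Wang} for the equivalent problem of
erasure-robust frames. Their Hadamard products, however, have the
largest possible rank, so they do not help with
Theorem~\ref{thm:main}. Known explicit constructions work well below
the rank. The restricted isometries of K\"ummerle and Mixon \cite{KM}
reach $i=r_A^{2/3-o(1)}$, and the Euclidean sections of Guruswami, Lee,
and Razborov \cite{GLR} give $i=n^{1-o(1)}$ at proportional rank.
We know of no earlier explicit family with $i=\lfloor n/2\rfloor$,
$r_A\leq i+\eps n$ for arbitrarily small $\eps$, and even
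$\mu_i(A)\geq e^{-o(n)}$. Our proof upgrades any Euclidean section of
small codimension and distortion $K$ to a matrix with
$\mu_i(A)\geq c_\eps K^{-C_\eps}$. The bound in \eqref{eq:explicit}
results from using the section of \cite{GLR}.

Our matrices are complex versions of Goppa's algebraic geometry codes
\cite{Goppa}. Modular curves entered coding theory in \cite{TVZ}
because they have many points over finite fields. Here they are used
for a different property, Selberg's spectral gap \cite{Selberg}, which
is also the source of their large gonality \cite{Abramovich}. The main
technical step turns this gap into a sampling inequality that holds
for \emph{every} subset of the nodes whose size exceeds the degree. It
uses the weighted $\bar\partial$ approach to sampling \cite{BOC} and
Stampacchia's truncation method \cite{Stampacchia}.

Section~\ref{sec:proof} derives Theorem~\ref{thm:main} from the
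sampling lemma, which is proved in Section~\ref{sec:sampling}.
Section~\ref{sec:explicit} proves Theorem~\ref{thm:explicit}.
Section~\ref{sec:consequences} treats frames and several factors, and
Section~\ref{sec:conclusions} records what remains open.

\section{Proof of the main inequalities}\label{sec:proof}

\subsection{The pencil argument and the upper bound}

\begin{proof}[Proof of the upper bound in \eqref{eq:main}]
Let $A,B$ be admissible, with $\mu=\mu_i(A)>0$ and $\mu_j(B)>0$, and
put $\ell=\lfloor(\nu-1)/(s+1)\rfloor$. Since $\mu_j(B)\leq1$, it
suffices to prove $\mu\leq2^{-\ell}$. We may assume $\ell\geq1$, so
that $\nu\geq2$. After passing to principal submatrices, the index set
is a disjoint union $Y\cup Z$ with $|Y|=i+\nu$ and $|Z|=j-2$. Then
\[
 \dim\ker(A\circ B)\geq\nu-(s+1),
 \qquad \dim W\leq\nu,\quad\text{where } W=\ker A[Y].
\]

\emph{A nearly invariant multiplier.}
Vectors in the range of $B$ take arbitrary values on any $j$
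coordinates. Those vanishing on $Z$ therefore take arbitrary values at
any two points of $Y$. For a generic pair $f_0,f_1$ of them, $f_0$ has
no zero on $Y$, and $\phi=\overline{f_1/f_0}$ is injective on $Y$.

Let $x\in\ker(A\circ B)$ and let $f$ lie in the range of $B$. Since
$ff^*\preceq cB$ for some $c>0$, Schur's product theorem gives
\[
 (\bar f\circ x)^*A(\bar f\circ x)=x^*(A\circ ff^*)x=0.
\]
Hence $w=(\bar f_0\circ x)_Y$ and $\phi\circ w$ both belong to $W$.
The map $x\mapsto w$ is injective. Indeed, $w=0$ means that $x$ is
supported on $Z$, and $(A\circ B)[Z]$ is positive definite because
$B[Z]$ is positive definite and $A$ has positive diagonal. Put
\[
 W_t=\{w:\ w,\ \phi\circ w,\ \dots,\ \phi^t\circ w\in W\}.
\]
We have shown that $\dim W_1\geq\nu-(s+1)$, so $W_1$ has codimension at
most $s+1$ in $W$. As $W_{t+1}=\{w\in W_t:\phi^t\circ w\in W_1\}$,
induction gives $\dim W_\ell\geq\nu-\ell(s+1)\geq1$. Fix a nonzero
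$w\in W_\ell$.

\emph{Two separated sets.}
The set $\phi(Y)$ consists of at least $8\nu$ points. Take a closed
disc of least radius $\rho>0$ containing at least $\nu$ of them, and
let $a$ be its center. The points at distance less than $2\rho$ from
$a$ can be covered by seven discs of radius less than $\rho$, so there
are at most $7(\nu-1)$ of them. We can thus choose
$\Omega_1,\Omega_2\subseteq Y$, each of size $\nu$, with
$|\phi-a|\leq\rho$ on $\Omega_1$ and $|\phi-a|\geq2\rho$ on $\Omega_2$.

Let $0\ne v\in W$ and $\Omega\in\{\Omega_1,\Omega_2\}$. Since
$|Y\setminus\Omega|=i$ and $A[Y]v=0$,
\[
 \mu\|v_{Y\setminus\Omega}\|^2
 \leq v_{Y\setminus\Omega}^*A[Y\setminus\Omega]v_{Y\setminus\Omega}
 =v_\Omega^*A[\Omega]v_\Omega\leq\|v_\Omega\|^2.
\]
Consequently $v_\Omega\ne0$, and the ratio
$R(v)=\|v_{\Omega_2}\|^2/\|v_{\Omega_1}\|^2$ lies in $[\mu,\mu^{-1}]$.
The vector $v=(\phi-a)^\ell\circ w$ belongs to $W$, is nonzero on
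$\Omega_2$, and satisfies $R(v)\geq4^\ell R(w)$. Hence
$\mu^{-2}\geq4^\ell$.
\end{proof}

\subsection{The sampling lemma and the lower bound}

Let $p$ be a prime, put $m=p+1$, and let $X=X_0(p)$ be the compact
modular curve of $\Gamma_0(p)$. Compose the modular invariant $J$ with
a fixed M\"obius map sending $0,1728,\infty$ to the cube roots of
unity. The result is a holomorphic map $z:X\to\C\cup\{\infty\}$ of
degree $m$, branched only over those three points. It has $m$ simple
poles, whose sum we denote by $P$. The set $\{|z|<1\}$ is a union of
$m$ disjoint discs, which we call \emph{sheets}; $z$ is a coordinate on
each.

For $k\geq0$, let $\cL(k)$ be the space of meromorphic functions on $X$
whose polar divisor is at most $kP$. Then
\begin{equation}\label{eq:graded}
 \dim\cL(k)\leq km+1,\qquad \cL(k)\cL(l)\subseteq\cL(k+l).
\end{equation}
For $f\in\cL(k)$, write $\|f\|_*=\sup_X|f|(1+|z|^2)^{-k/2}$. Given an
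integer $q\geq1$, our nodes are
\[
 \Lambda=\{x\in X:z(x)^q=2^{-q}\},\qquad N=|\Lambda|=qm.
\]
Each sheet carries $q$ nodes, equally spaced on the circle $|z|=1/2$.

\begin{lemma}[Sampling]\label{lem:sampling}
There is an absolute constant $C\geq1$ such that the following holds
with $\kappa=(2m)^{Cq}$. If $k\geq0$, $S\subseteq\Lambda$, and
$|S|>km$, then
\[
 \max\{\|f\|_*,\|f_\Lambda\|\}\leq\kappa\|f_S\|
 \qquad\text{for all } f\in\cL(k).
\]
\end{lemma}

The proof occupies Section~\ref{sec:sampling}. Duality converts the
lemma into an estimate for principal submatrices.

\begin{proposition}\label{prop:projection}
Let $Q_k$ be the orthogonal projection of $\C^\Lambda$ onto
$E_k=\{f_\Lambda:f\in\cL(k)\}$. Then
$r_{Q_k\circ Q_l}\leq(k+l)m+1$, and
\[
 \mu_i(Q_k)\geq(3\kappa)^{-2},\qquad 1\leq i\leq\min\{N,(k-1)m-1\}.
\]
\end{proposition}
\begin{proof}
The range of $Q_k\circ Q_l$ is spanned by entrywise products of vectors
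from $E_k$ and $E_l$. The rank bound therefore follows from
\eqref{eq:graded}.

Consider the meromorphic differentials with divisor at least
$kP-\Lambda$. By the residue theorem, their residue vectors annihilate
$E_k$. By the Riemann--Roch theorem, applied to $kP$ and $kP-\Lambda$,
these vectors form a space of dimension $N-\dim E_k$. Thus every
$w\in E_k^\perp$ has $\bar w_x=\operatorname{res}_x\eta$ for such a
differential $\eta$. Write
\[
 \eta=\frac{F\,dz}{(z^q-2^{-q})(z^3-1)}.
\]
At a point of ramification index $e$, the form $dz$ vanishes to order
$e-1$ and $z^3-1$ vanishes to order $e$. So $F$ is holomorphic away from
$P$. Comparing orders at $P$ shows that $F\in\cL(k')$, where
$k'=q+1-k$; if $k'<0$, then $F=0$. Moreover,
\[
 \bar w_x=\frac{F(x)}{q\,z(x)^{q-1}(z(x)^3-1)},
\]
and the moduli of these denominators agree within a factor $2$.
Lemma~\ref{lem:sampling} gives $\|w\|\leq2\kappa\|w_S\|$ whenever
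$|S|>k'm$.

Now let $v$ be supported on a set of size $i$, with complement $S$.
Then $|S|\geq N-(k-1)m+1>k'm$. The vector $w=v-Q_kv$ lies in
$E_k^\perp$ and equals $-Q_kv$ on $S$. Hence
$\|v\|\leq\|w\|+\|Q_kv\|\leq3\kappa\|Q_kv\|$.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{eq:main}]
Suppose that $s\geq14$. Bertrand's postulate provides a prime $p$ with
$s/8\leq m\leq(s-2)/4$. Take
\[
 q=\lceil n/m\rceil,\qquad
 k=\lceil(i+1)/m\rceil+1,\qquad l=\lceil(j+1)/m\rceil+1,
\]
and let $A,B$ be the principal submatrices of $Q_k,Q_l$ on a common set
of $n$ nodes. Since $km\leq i+2m$ and $lm\leq j+2m$,
Proposition~\ref{prop:projection} gives
\[
 r_{A\circ B}\leq i+j+4m+1\leq i+j-1+s,\qquad
 \mu_i(A)\mu_j(B)\geq(3\kappa)^{-4}.
\]
As $q\leq9n/s$, this is the required estimate.

If $s\leq13$, let $A$ and $B$ project onto the polynomials of degree
less than $i$ and less than $j$, evaluated at the $n$th roots of unity.
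Then $r_{A\circ B}\leq i+j-1$. A Lagrange basis polynomial for $i$ of
these nodes has numerator at most $2^{i-1}$ on the unit circle and
denominator at least $n2^{i-n}$ in modulus. So any $v$ supported on $i$
nodes agrees there with some $f$ in the range of $A$ satisfying
$\|f\|\leq2^n\|v\|$. From $\|v\|^2=f^*v=f^*Av$ we obtain
$\mu_i(A)\geq4^{-n}$. The same bound holds for $\mu_j(B)$.
\end{proof}

\section{Proof of the sampling lemma}\label{sec:sampling}

We first show that a function on $X$ whose Laplacian is bounded below
cannot rise far above its median. We then use this fact to control the
weight in a $\bar\partial$ estimate. In this section $C$ denotes
absolute constants, whose values may change.

\subsection{The level-set principle}

Let $dA$ be Lebesgue measure in a holomorphic chart. The Dirichlet
integral $\int|\nabla w|^2\,dA$ is independent of the chart, as is the
Laplacian $\Delta w$, which we regard as a measure. Put
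\[
 \omega_0=\frac{dA(z)}{\pi(1+|z|^2)^2},\qquad \omega=z^*\omega_0.
\]
Then $\omega(X)=m$, and $\Delta\log(1+|z|^2)=4\pi\omega$ away from $P$.

Selberg's theorem \cite{Selberg} states that the hyperbolic Laplacian
of a congruence quotient of the upper half-plane has no spectrum in
$(0,3/16)$. The density of $\omega$ with respect to hyperbolic area is
a fixed continuous $SL_2(\Z)$-invariant function that tends to zero at
the cusp, so it is bounded. It follows that
$\min_c\int(w-c)^2\omega\leq C\int|\nabla w|^2dA$ for real Lipschitz
$w$ on $X$, uniformly in $p$. If $\omega(w\ne0)\leq m/2$, the
Cauchy--Schwarz inequality shows that the minimum is at least
$\frac12\int w^2\omega$. Therefore
\begin{equation}\label{eq:poincare}
 \int w^2\omega\leq C\int|\nabla w|^2dA
 \qquad\text{whenever }\omega(w\ne0)\leq m/2.
\end{equation}

\begin{lemma}\label{lem:level}
Let $u$ be a real function on $X$, smooth apart from finitely many
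logarithmic singularities at which it equals $-\infty$. Suppose that
$\Delta u\geq-H\omega$ with $H>0$, and let $t_0$ be a median of $u$
with respect to $\omega$. Then
\[
 \omega(u>t_0+CH\ell)\leq2^{-\ell}m\quad(\ell=0,1,\dots),
 \qquad \sup_Xu\leq t_0+CH\log(2m).
\]
\end{lemma}
\begin{proof}
For $t\geq t_0$, put $w=(u-t)_+$ and $a(t)=\omega(u>t)$. By
\eqref{eq:poincare} and integration by parts,
\[
 \int w^2\omega\leq-C\int w\,\Delta u\leq CH\int w\,\omega
 \leq CH\,a(t)^{1/2}\Bigl(\int w^2\omega\Bigr)^{1/2}.
\]
Hence $\int w^2\omega\leq C^2H^2a(t)$ and $\int w\,\omega\leq CHa(t)$.
Chebyshev's inequality gives $a(t+2CH)\leq a(t)/4$, which proves the
first assertion.

Now choose $t\leq t_0+CH\log(2m)$ with $t\geq t_0$ and $a(t)\leq1/m$.
Let $V$ be the function on the sphere obtained by summing $w$ over the
fibers of $z$, with multiplicity. It is continuous and nonnegative, and
$\int V\omega_0\leq CH/m$. Since $\Delta w\geq-H\omega$, we have
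$\Delta V\geq-mH\omega_0$; the branch points are removable by
continuity. Rotate the sphere so that a given point becomes $0$. The
function $V+\frac{mH}{4\pi}\log(1+|z|^2)$ is subharmonic, and averaging
it over $|z|^2\leq1/m$ gives
\[
 V(0)\leq4m\int V\omega_0+\frac{H}{4\pi}\leq CH.
\]
Thus $w\leq CH$ everywhere.
\end{proof}

For nonzero $f\in\cL(k)$, the lemma applies with $H=4\pi(k+1)$ to
\begin{equation}\label{eq:uf}
 u_f=\log|f|^2-k\log(1+|z|^2),\qquad
 \Delta u_f=4\pi\delta_D-4\pi k\omega.
\end{equation}
Here $\delta_D$ is the counting measure of the effective divisor
$D=\operatorname{div}f+kP$, which has degree $km$.

\subsection{The weighted estimate}

\begin{proof}[Proof of Lemma~\ref{lem:sampling}]
The hypothesis implies $k<q$. Fix a smooth function $0\leq\chi\leq1$
equal to $1$ on $|z|\leq0.7$ and to $0$ on $|z|\geq0.9$. Let $\mathcal A$
be the union of the annuli $0.7\leq|z|\leq0.9$ in all sheets.

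\emph{The weight.}
For $x\in S$, let $g_x=\chi(z)\log|z-z(x)|^2$ on the sheet containing
$x$, and $g_x=0$ elsewhere. Put $g=\sum_{x\in S}g_x$. Each sheet has
at most $q$ points of $S$, all at distance at least $0.2$ from its
annulus. Hence $g\leq Cq$ on $X$, $|g|\leq Cq$ on $\mathcal A$, and
\[
 \Delta g=4\pi\delta_S+b\,\omega,\qquad |b|\leq Cq,\qquad
 \int b\,\omega=-4\pi|S|,
\]
with $b$ smooth. Set $\sigma=4\pi(|S|-km)/m$, so that
$4\pi/m\leq\sigma\leq4\pi q$. The smooth form $(b+4\pi k+\sigma)\omega$
has integral zero. It is therefore the Laplacian of a smooth function
$\psi$, which we normalize to have median zero. Lemma~\ref{lem:level},
applied to $\pm\psi$, gives $|\psi|\leq Cq\log(2m)$. The function
\[
 \varphi=\psi-g-k\log(1+|z|^2)
\]
satisfies $\Delta\varphi=\sigma\omega$ away from $S\cup P$, and
\begin{equation}\label{eq:weight}
 e^\varphi\geq(2m)^{-Cq}(1+|z|^2)^{-k}\ \text{ on }X,\qquad
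 e^\varphi\leq(2m)^{Cq}\ \text{ on }\mathcal A.
\end{equation}

\emph{Removal of the sampled values.}
On each sheet, let $L$ be the Lagrange polynomial interpolating $f$ at
the points of $S$ in that sheet, with $L=0$ if there are none. Distances
between nodes are at most $1$, and the product of the distances from
one node to the other $q-1$ is $q2^{1-q}$. Thus $|L|\leq3^q\|f_S\|$ on
every sheet. Put $F=f-\chi L$. This function is holomorphic near $S$
and vanishes on $S$. Its derivative $\bar\partial F=-L\bar\partial\chi$
is supported in $\mathcal A$.

\emph{The Bochner--Kodaira identity.}
With $\zeta$ denoting a local coordinate, we have
\begin{equation}\label{eq:BK}
 \int|F_{\bar\zeta}|^2e^\varphi dA
 =\int|F_\zeta+\varphi_\zeta F|^2e^\varphi dA
  +\frac\sigma4\int|F|^2e^\varphi\omega.
\end{equation}
This is Stokes' theorem for the one-form
$e^\varphi\bar F(dF+F\,\partial\varphi)$, which extends smoothly to
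$X$. Indeed, near a point of $S\cup P$ we can write $F=\zeta^aF_1$ and
$\varphi=\varphi_1-a\log|\zeta|^2$ with $F_1,\varphi_1$ smooth, where
$a=1$ on $S$ and $a=-k$ on $P$. Replacing $(F,\varphi)$ by
$(F_1,\varphi_1)$ changes neither the one-form nor any integrand.

Discard the middle term of \eqref{eq:BK}, and use \eqref{eq:weight} and
$\sigma\geq4\pi/m$. This gives
$\int|F|^2(1+|z|^2)^{-k}\omega\leq(2m)^{Cq}\|f_S\|^2$. The same bound
holds for $\chi L$, so
\[
 \int e^{u_f}\omega\leq(2m)^{Cq}\|f_S\|^2 .
\]
If $t_0$ is a median of $u_f$, the integral is at least $me^{t_0}/2$.
Lemma~\ref{lem:level} now yields
$\|f\|_*^2=\exp(\sup u_f)\leq(2m)^{Cq}\|f_S\|^2$. Finally,
$\|f_\Lambda\|^2\leq N(5/4)^k\|f\|_*^2$.
\end{proof}

\section{Explicit factors of nearly minimal rank}\label{sec:explicit}

Fix $\eps\in(0,1)$ and put $q=\lceil1/\eps\rceil$. Constants in this
section may depend on $\eps$, but not on $p$. Lemma~\ref{lem:sampling}
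then loses a power of $p$. We show that this loss comes only from
vectors concentrated on few nodes, and then exclude those vectors at a
small cost in rank.

\subsection{Sampling of well-spread vectors}

\begin{lemma}\label{lem:spread}
Let $f\in\cL(k)$ satisfy $\sqrt N\|f_\Lambda\|\leq K\|f_\Lambda\|_1$,
where $K\geq1$. If $S\subseteq\Lambda$ and $|S|\geq km+\eps N$, then
\[
 \|f_S\|\geq cK^{-C}\|f_\Lambda\|.
\]
\end{lemma}
\begin{proof}
Again $k<q$. Assume $f\ne0$, and scale $f$ so that $0$ is a median of
$u=u_f$. Write $f_1,\dots,f_m$ for its restrictions to the sheets.

\emph{Upper bounds on the sheets.}
By Lemma~\ref{lem:level}, there is a constant $\alpha\in(0,1/2)$ with
$\int e^{\alpha u}\omega\leq Cm$. Since $|f_v|^{2\alpha}$ is subharmonic,
\begin{equation}\label{eq:moment}
 \sum_{v=1}^m\ \max_{|z|\leq3/4}|f_v|^{2\alpha}\leq Cm.
\end{equation}

\emph{Lower bounds on the sheets.}
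For $T>0$, put $w=\min\{(-u)_+,T\}$. By \eqref{eq:poincare} and
\eqref{eq:uf},
\[
 T^2\omega(u\leq-T)\leq C\int|\nabla w|^2dA
 =C\int w\,\Delta u\leq CTm.
\]
So at most $Cm/T$ sheets have $|f_v|\leq e^{-T/2}$ throughout
$|z|\leq1/2$. Together with \eqref{eq:moment}, this provides a constant
$M$ such that all but $\eps m/2$ sheets satisfy
\begin{equation}\label{eq:normal}
 \sup_{|z|<3/4}|f_v|\leq M,\qquad \max_{|z|\leq1/2}|f_v|\geq1/M.
\end{equation}

\emph{Counting small values.}
There is a constant $\theta>0$ with the following property: a
holomorphic function on $|z|<3/4$ satisfying \eqref{eq:normal} has at
least as many zeros as there are nodes at which its modulus is less
than $\theta$. Otherwise, Montel's theorem would give a sequence of
such functions, each with fewer than $a$ zeros, converging to a nonzero
function that vanishes at $a$ nodes. This contradicts Hurwitz's
theorem.

The function $f$ has at most $km$ zeros in the sheets. Hence
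$|f|<\theta$ at no more than $km+\eps N/2$ nodes, and
\begin{equation}\label{eq:Slower}
 \|f_S\|^2\geq\theta^2\eps N/2.
\end{equation}

Finally, put $M_r=(N^{-1}\sum_{x\in\Lambda}|f(x)|^r)^{1/r}$. We have
$M_{2\alpha}\leq C$ by \eqref{eq:moment}. H\"older's inequality gives
$M_1\leq M_{2\alpha}^\vartheta M_2^{1-\vartheta}$ for a constant
$\vartheta\in(0,1)$. Since $M_2\leq KM_1$, it follows that
$M_2\leq CK^{1/\vartheta}$. Combine this with \eqref{eq:Slower}.
\end{proof}

\subsection{The construction}

We use the following result \cite[Theorem~1.1]{GLR}. For fixed
$\eps>0$, one can construct in deterministic polynomial time a subspace
$Y$ of $\mathbb R^N$, of codimension at most $\eps N$, such that
\begin{equation}\label{eq:GLR}
 \sqrt N\|y\|\leq K\|y\|_1\quad(y\in Y),\qquad
 K=(\log N)^{O(\log\log\log N)}.
\end{equation}
Complexifying $Y$ multiplies $K$ by at most $\sqrt2$.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
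For large $n$, the prime number theorem gives a prime $p$ with
$n\leq N=qm\leq(1+\eps)n$. It suffices to construct a matrix of order
$N$ and rank at most $i+4\eps N$. We can then pass to a principal
submatrix and rescale $\eps$.

Put $k=\lfloor(N-i-\eps N)/m\rfloor$, and note that $m\leq\eps N$. If
$k<1$, the identity matrix will do. Otherwise, let $E\subseteq E_k$
consist of the evaluations of those functions in $\cL(k)$ that vanish
at both cusps of $X$. Evaluation is injective because $N>km$, and $X$
has genus at most $m/12$. The Riemann--Roch theorem therefore gives
$\dim E\geq(k-1)m$. Let $Q$ and $R$ be the orthogonal projections onto
$E^\perp$ and $Y^\perp$, and set
\[
 A=\tfrac12(Q+R).
\]
Then $0\preceq A\preceq I$ and
$r_A\leq N-(k-1)m+\eps N\leq i+4\eps N$.

Let $v$ be a unit vector supported on a set of size $i$ with complement
$S$, so that $|S|\geq km+\eps N$. Put
$\delta=\max\{\|Qv\|,\|Rv\|\}$. Suppose that $\delta\leq1/(6K)$. The
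vector $f=v-Qv\in E$ satisfies $1/2\leq\|f\|\leq1$ and
$\|f_S\|\leq\delta$. Applying \eqref{eq:GLR} to $v-Rv$ gives
\[
 \|f\|_1\geq\|v-Rv\|_1-2\delta\sqrt N
 \geq\sqrt N\Bigl(\frac{1-\delta}K-2\delta\Bigr)
 \geq\frac{\sqrt N}{2K}.
\]
Lemma~\ref{lem:spread} yields $\delta\geq cK^{-C}$. Thus such a bound
holds in every case, and $v^*Av\geq\delta^2/2$ proves
\eqref{eq:explicit}.

The matrix $R$ is computed by rational linear algebra. By
Lemma~\ref{lem:compute} below, $Q$ can be approximated to any inverse
polynomial accuracy by a positive semidefinite matrix of the same rank.
After this substitution and a rescaling by $1/2$, all the asserted
bounds remain valid.
\end{proof}

\subsection{Computation of the projection}

\begin{lemma}\label{lem:compute}
For fixed $q$ and $a>0$, and $1\leq k<q$, one can compute in time
polynomial in $p$ a matrix $U$ with $r_Q$ rows and Gaussian rational
entries such that $\|U^*U-Q\|\leq p^{-a}$.
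\end{lemma}
\begin{proof}
Let $J_0$ be the value of $J$ at which $z=\infty$. Let $h$ be the
modular form of level one and weight $12$ that equals $1$ at the cusp
and vanishes where $J=J_0$. The map $\Phi\mapsto f=\Phi/h^k$ identifies
the cusp forms of weight $12k$ on $\Gamma_0(p)$ with the functions in
$\cL(k)$ that vanish at the cusps. Give these forms the Petersson norm,
and let $\mathcal E\Phi=f_\Lambda$. The matrix
$G=\mathcal E\mathcal E^*$ has range $E$.

\emph{The nonzero eigenvalues of $G$.}
On the standard fundamental domain of $SL_2(\Z)$ we have
$|h|^2\leq C(1+|z|^2)^{-1}$. Hence every slash transform
$\Phi|\gamma$, $\gamma\in SL_2(\Z)$, is bounded there by $C\|f\|_*$.
Each transform has period $p$ and vanishes at infinity. The Schwarz
lemma in the variable $e^{2\pi\mathrm i\tau/p}$ improves the bound to
$C\|f\|_*e^{-2\pi(y-1)/p}$ for $y=\operatorname{Im}\tau\geq1$.
Integration and Lemma~\ref{lem:sampling} give
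\[
 \|\Phi\|_{\rm Pet}\leq p^C\|f\|_*\leq p^{C'}\|\mathcal E\Phi\|.
\]
So every nonzero eigenvalue of $G$ is at least $p^{-2C'}$.

\emph{The entries of $G$.}
The nodes $x\in\Lambda$ have lifts $\tau_x$ to the upper half-plane
obtained from $q$ fixed points by coset representatives with entries at
most $p$. These lifts lie within hyperbolic distance $O(\log p)$ of
$\mathrm i$. The Poincar\'e series for the reproducing kernel of cusp
forms \cite[Section~6.3]{Miyake} shows that, up to a positive constant
depending only on $k$,
\[
 G_{xx'}=\frac1{h(\tau_x)^k\,\overline{h(\tau_{x'})}^{\,k}}
 \sum_{\gamma\in\Gamma_0(p)}
 \bigl[(\gamma_{21}\tau_x+\gamma_{22})
       (\gamma\tau_x-\bar\tau_{x'})\bigr]^{-12k}.
\]
Write $y,y'$ for the imaginary parts of $\tau_x,\tau_{x'}$ and $d$ for
the hyperbolic distance from $\gamma\tau_x$ to $\tau_{x'}$. The bracket
has modulus $2\sqrt{yy'}\cosh(d/2)\geq p^{-C}\|\gamma\|$. There are
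$O(T^4)$ integer matrices of norm at most $T$. Thus $\|G\|\leq p^C$,
and truncating the series at $\|\gamma\|\leq T$ causes an error of at
most $p^CT^{-8}$.

We can therefore compute $G$ to any inverse polynomial accuracy in
polynomial time. Its zero eigenvalue is separated from the rest of its
spectrum by an inverse polynomial gap. Approximate diagonalization then
determines $r_Q$ and yields $U$ from the eigenvectors below the gap.
\end{proof}

\section{Frame and multifactor consequences}\label{sec:consequences}

A frame of $n$ vectors in $\C^d$ cannot survive more than $n-d$
erasures. Fickus and Mixon \cite{FM} studied how many erasures can be
tolerated with good conditioning, for random and for explicit frames.
Theorem~\ref{thm:explicit} comes within $\eps n$ of the limit.

\begin{corollary}[Erasure-robust frames]\label{cor:frames}
For fixed $\eps>0$, large $n$, and $1\leq d\leq(1-\eps)n$, one can
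construct in deterministic polynomial time an $n\times d$ matrix in
which any set of at least $d+\eps n$ rows has condition number at most
$(\log n)^{C_\eps\log\log\log n}$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:explicit} with $\eps/2$ and
$i=n-d-\lceil\eps n/2\rceil$. Then $\dim\ker A\geq d$. If $v\in\ker A$
and $|S|\geq n-i$, then $\mu_i(A)\|v_{S^c}\|^2\leq\|v_S\|^2$, as in
Section~\ref{sec:proof}. Take as columns a sufficiently accurate
approximation to $d$ orthonormal vectors of $\ker A$.
\end{proof}

In Lagrange coded computing \cite{LCC}, $r$ data items are encoded
linearly and sent to $n$ workers. Each worker evaluates a polynomial of
degree $d$, and any $d(r-1)+1$ answers determine its values on the
data. Over $\C$, decoding involves Vandermonde systems. The
stabilizations in \cite{FC,RT} have condition number bounds that are
exponential in the number of missing answers. The next result gives
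polynomial bounds when a constant fraction of the answers is missing.

\begin{corollary}[Stable polynomial evaluation]\label{cor:coded}
Let $3\leq s\leq r\leq n$ and $d\geq1$. There is an $n\times r$ matrix
$U$, and for every $S\subseteq\{1,\dots,n\}$ with $|S|>d(r+2s)$ there
is a matrix $V_S$, such that
\[
 V_S\,\bigl[\Pi(Uw_1,\dots,Uw_t)\bigr]_S=\Pi(w_1,\dots,w_t)
\]
for all $w_1,\dots,w_t\in\C^r$ and all polynomials $\Pi$ of degree at
most $d$, applied entrywise. With an absolute constant $C$,
\[
 \|U\|,\ \|V_S\|\leq\exp\bigl(C(n/s)\log s\bigr).
\]
\end{corollary}
\begin{proof}
Choose $p$ with $s/2\leq m\leq s$, and put $q=\lceil(n+r)/m\rceil$ and
$k=\lceil(r+1)/m\rceil+1$. Select disjoint sets of $r$ data nodes and
$n$ worker nodes in $\Lambda$. By Proposition~\ref{prop:projection},
minimum-norm interpolation extends any vector on the data nodes to an
element of $E_k$, and this linear map has norm at most $3\kappa$. Let
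$U$ be this map followed by restriction to the workers.

If $f_1,\dots,f_t\in\cL(k)$ represent the extensions of
$w_1,\dots,w_t$, then $\Pi(f_1,\dots,f_t)\in\cL(dk)$, and
$dkm\leq d(r+2s)<|S|$. By Lemma~\ref{lem:sampling}, the values of a
function in $\cL(dk)$ on the data nodes depend linearly on its values
on $S$, with norm at most $\kappa$. Extend this map to $\C^S$ by
orthogonal projection to obtain $V_S$.
\end{proof}

For $n=O(r)$ and $s=\lfloor\eps r\rfloor$, the number of required
answers grows by a factor $1+O(\eps)$, while both norms are at most
$n^{O(1/\eps)}$.

\section{Conclusions}\label{sec:conclusions}

When $i$ and $n-i-j$ are proportional to $n$, a Hadamard product whose
rank is within $s$ of the minimum must have a factor with conditioning
exponential in $n/(s+1)$. Modular forms attain this limit up to a
logarithm in the exponent. Combined with a Euclidean section, they also
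give explicit matrices whose principal submatrices have subpolynomial
condition numbers up to an order within $\eps n$ of the rank.

Three points are left open. We have not closed the factor $\log(s+2)$
in \eqref{eq:main}. The lower bound in \eqref{eq:explicit} is not a
constant, although our proof would make it one given explicit Euclidean
sections of bounded distortion and arbitrarily small relative
codimension. Finally, our upper bound uses the small rank of the
product. It does not settle the conjecture of Balan and Wang \cite{BW}
that every real frame of $2d-1$ vectors in dimension $d$ contains $d$
vectors whose least singular value is exponentially small relative to
the longest frame vector.

\end{document}
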